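\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{The multivariate Kronecker theorem by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Mourrain's multivariate Kronecker theorem. The
theorem says that a Hankel operator has finite rank exactly when its symbol is
a sum of polynomials times exponentials, and that its rank is then the sum of
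the dimensions of the spaces spanned by the derivatives of these polynomials.

We prove the rank formula first, from the Leibniz rule and the fact that an
injective endomorphism of a finite-dimensional space is surjective. The
existence of the decomposition follows from this formula by counting.

The proof takes about a page from the definitions. It uses no primary
decomposition, Macaulay duality, B\'ezout identity or generalized eigenspaces.
The structure of the kernel of the operator and of the dual of an Artinian
algebra are obtained as consequences.
\end{abstract}

\noindent\textbf{AMS classification:} 47B35, 15B05, 13E10

\tableofcontents

\section{Introduction}

Methods of Prony type recover a signal from its moments by linear algebra on
Hankel matrices. They depend on knowing which signals produce matrices of
finite rank, and what this rank measures.

Let $\K$ be an algebraically closed field of characteristic $0$, and let
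$\y=(y_1,\ldots,y_n)$. We encode a sequence of \emph{moments}
$(\sigma_\alpha)_{\alpha\in\N^n}$ by the formal series
\[
  \sigma=\sum_{\alpha\in\N^n}\sigma_\alpha\frac{\y^\alpha}{\alpha!}\in\K[[\y]].
\]
For $\xi\in\K^n$, put $\e_\xi=\exp(\xi_1y_1+\cdots+\xi_ny_n)$. A series is
\emph{polynomial-exponential} if it is a finite sum
\begin{equation}\label{eq:dec}
  \sigma=\sum_{i=1}^{s}\omega_i\,\e_{\xi_i},\qquad
  \omega_i\in\K[\y]\setminus\{0\},\quad \xi_i\in\K^n\text{ pairwise distinct}.
\end{equation}
The empty sum is allowed. The $\omega_i$ are the \emph{weights} and the $\xi_i$
the \emph{frequencies}.

\medskip
\noindent\textbf{Kronecker's problem:} \emph{Determine the series $\sigma$ for
which the matrix $(\sigma_{\alpha+\beta})_{\alpha,\beta\in\N^n}$ has finite
rank, and express this rank in terms of $\sigma$.}
\medskip

The answer is the central result of Mourrain's paper
\cite[Theorem 3.1]{Mourrain}, restated below as Theorem \ref{thm:main}. Our
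purpose is to simplify its proof.

\subsection{Kronecker's theorem in one variable}\label{sec:one}

For $n=1$, the series of finite rank are those of the form \eqref{eq:dec}, and
the rank is $\sum_i(\deg\omega_i+1)$. This goes back to Kronecker
\cite{Kronecker}. A familiar proof runs as follows. Finite rank gives a linear
recurrence on the moments, of order $d$ say. Its solutions form a space of
dimension $d$. The roots of its characteristic polynomial supply $d$
independent solutions $y^ke^{\xi y}$, which must therefore span that space.

In several variables, the recurrences satisfied by $\sigma$ form an ideal that
is in general not principal. Neither the dimension nor a basis of its space of
solutions can be read off from the degrees and roots of one polynomial. This is
the point at which commutative algebra is usually brought in.

\subsection{Related work}

Multivariate Hankel operators of finite rank were studied by Power
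\cite{Power}, Gu \cite{Gu}, and Andersson and Carlsson \cite{AC}, among others.
The proof in \cite{Mourrain} splits the Artinian algebra
$\K[\x]/\ker H_\sigma$ into local algebras by primary decomposition. It
describes the dual of each factor by Macaulay's inverse systems
\cite{Macaulay}, and it uses the idempotents to compute the rank. Sauer's
version for sequences \cite{Sauer2} rests on Gr\"obner's description of
zero-dimensional ideals \cite{Groebner} and on a factorization of Hankel
matrices through Hermite interpolation \cite{Sauer1}. See also de Boor and Ron
\cite{dBR} for the exponential spaces attached to ideals of finite codimension.

The qualitative part of the theorem is a formal analogue of the theorem of
Anselone and Korevaar \cite{AK} on finite-dimensional translation-invariant
spaces. The shortest earlier route to the full statement that we know is the
folklore one from that subject: split the span of the derivatives of $\sigma$
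into common generalized eigenspaces of the partial derivations. It is written
out for one variable in \cite{Mulet}. We compare it with our proof in Section
\ref{sec:compare}.

The devices we use are classical. The count of Section \ref{sec:one} is the
textbook treatment of linear recurrences; see \cite[Theorem 4.1.1]{Stanley} and
\cite[Section 2.2]{LW}. Passing to one recurrence in each coordinate is
standard for multi-index sequences; see e.g.\ \cite[Section 1.1]{CHU}. Applying
a differential operator that removes all frequencies but one is the usual way
to prove that exponential monomials are linearly independent, and a form of it
is used for that purpose in \cite[Section 2.1]{Mourrain}.

\subsection{Contributions}

The statement of Theorem \ref{thm:main} is Mourrain's. Our contribution is a
proof in which no structure theorem is needed. It rests on two observations.

First, the operator that isolates a frequency is injective on the derivatives
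of the term it keeps. These span a finite-dimensional space, so the operator is
also surjective there. The usual argument for linear independence thus proves
the whole rank formula.

Second, once the rank formula is known, there is no need to analyze the ideal
of all recurrences. We keep one recurrence per variable and discard the others.
The solution space grows, but the univariate count now applies to it.

Section \ref{sec:hankel} contains the definitions and the only lemma, and
Section \ref{sec:main} contains the proof. No cited result is used in either.
The remaining subsections are not needed for the proof.

\section{Hankel operators and derivatives}\label{sec:hankel}

\subsection{The image of a Hankel operator}

Write $\K[\x]=\K[x_1,\ldots,x_n]$, $\partial_j=\partial/\partial y_j$ and
$\partial=(\partial_1,\ldots,\partial_n)$. Differentiation shifts moments: the
moment of index $\alpha$ of $\partial^\beta\sigma$ is $\sigma_{\alpha+\beta}$.

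\begin{definition}
The \emph{Hankel operator} with symbol $\sigma\in\K[[\y]]$ is
\[
  H_\sigma:\ p=\sum_\beta p_\beta\x^\beta\in\K[\x]\ \longmapsto\
  \sum_\alpha\Big(\sum_\beta\sigma_{\alpha+\beta}\,p_\beta\Big)
  \frac{\y^\alpha}{\alpha!}=p(\partial)\sigma .
\]
Its image, the span of $\sigma$ and all its derivatives, is denoted by
$\D(\sigma)$. For a polynomial $\omega\in\K[\y]$, we put
$\mu(\omega)=\dim\D(\omega)$.
\end{definition}

Thus $\rank H_\sigma=\dim\D(\sigma)$. Since the $\partial_j$ commute, every
operator $T=p(\partial)$ satisfies
\begin{equation}\label{eq:comm}
  T\,\D(\sigma)=\D(T\sigma)\subset\D(\sigma).
\end{equation}

\subsection{The case of one frequency}

The Leibniz rule gives
$\partial_j(\omega\,\e_\xi)=((\xi_j+\partial_j)\omega)\,\e_\xi$. Hence, for all
$p\in\K[\x]$ and $\omega\in\K[\y]$,
\begin{equation}\label{eq:leibniz}
  p(\partial)(\omega\,\e_\xi)=\big(p(\xi+\partial)\,\omega\big)\,\e_\xi
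  =\big(p(\xi)\,\omega+\text{terms of lower degree}\big)\,\e_\xi .
\end{equation}

\begin{lemma}\label{lem:one}
Let $\omega\in\K[\y]\setminus\{0\}$, $\xi\in\K^n$, $V=\D(\omega\,\e_\xi)$ and
$p\in\K[\x]$.
\begin{enumerate}
\item[\rm(a)] $V=\D(\omega)\,\e_\xi$, and $0<\dim V=\mu(\omega)<\infty$.
\item[\rm(b)] If $p(\xi)=0$ and $N>\deg\omega$, then $p(\partial)^N$ is zero on $V$.
\item[\rm(c)] If $p(\xi)\neq0$, then $p(\partial)$ maps $V$ bijectively onto itself.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $p(\x)\mapsto p(\xi+\x)$ is a bijection of $\K[\x]$, so
\eqref{eq:leibniz} gives $V=\D(\omega)\e_\xi$. The series $\e_\xi$ is
invertible, and $\D(\omega)$ is a nonzero space of polynomials of degree at
most $\deg\omega$. This proves (a).

By \eqref{eq:leibniz}, $p(\partial)$ lowers the degree of each nonzero weight
if $p(\xi)=0$, which proves (b). It preserves this degree if $p(\xi)\neq0$. It
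is then an injective endomorphism of the finite-dimensional space $V$, which
proves (c).
\end{proof}

\section{Symbols of finite rank}

\subsection{The multivariate Kronecker theorem}\label{sec:main}

\begin{theorem}[Mourrain]\label{thm:main}
Let $\sigma\in\K[[\y]]$. The operator $H_\sigma$ has finite rank if and only if
$\sigma$ is polynomial-exponential. For every decomposition \eqref{eq:dec} of
$\sigma$,
\begin{equation}\label{eq:rank}
  \D(\sigma)=\bigoplus_{i=1}^s\D(\omega_i)\,\e_{\xi_i}
  \qquad\text{and}\qquad
  \rank H_\sigma=\sum_{i=1}^s\mu(\omega_i).
\end{equation}
\end{theorem}

\begin{proof}
\emph{The rank formula.} Suppose that $\sigma$ is given by \eqref{eq:dec}. Put
$V_i=\D(\omega_i\e_{\xi_i})$, so that $\D(\sigma)\subset V_1+\cdots+V_s$.
Choose a polynomial $p_i$ that vanishes at all the $\xi_k$ with $k\neq i$ but
not at $\xi_i$, for instance a product of affine forms. Let
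$T_i=p_i(\partial)^N$, where $N$ exceeds the degrees of all the weights.

By Lemma \ref{lem:one}, $T_i$ is bijective on $V_i$ and zero on $V_k$ for
$k\neq i$. Applying $T_i$ to a relation $v_1+\cdots+v_s=0$ with $v_k\in V_k$
gives $v_i=0$, so the sum of the $V_i$ is direct. Moreover, by \eqref{eq:comm},
\[
  V_i=T_iV_i=\D\big(T_i(\omega_i\e_{\xi_i})\big)=\D(T_i\sigma)\subset\D(\sigma).
\]
So $\D(\sigma)=V_1\oplus\cdots\oplus V_s$, and Lemma \ref{lem:one}(a) gives
\eqref{eq:rank}. In particular the rank is finite.

If $s\geq1$, the rank is positive, so $\sigma\neq0$. This says that the series
$\y^\alpha\e_\xi$, for $(\alpha,\xi)\in\N^n\times\K^n$, are linearly
independent.

\medskip
\emph{The count.} Suppose that $H_\sigma$ has finite rank. For each $j$, the
series $\sigma,\partial_j\sigma,\partial_j^2\sigma,\ldots$ are linearly
dependent, so $q_j(\partial_j)\sigma=0$ for some monic $q_j\in\K[t]$, of degree
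$d_j$ say. Thus $\sigma$ belongs to
\[
  S=\{\rho\in\K[[\y]]\ :\ q_1(\partial_1)\rho=\cdots=q_n(\partial_n)\rho=0\}.
\]
The $j$-th equation expresses each moment $\rho_\alpha$ with $\alpha_j\geq d_j$
as a linear combination of moments $\rho_\beta$ with $|\beta|<|\alpha|$. So an
element of $S$ is determined by its moments with $\alpha_j<d_j$ for all $j$,
and $\dim S\leq d_1\cdots d_n$.

Consider the pairs $(\alpha,\xi)$ such that, for every $j$, the coordinate
$\xi_j$ is a root of $q_j$ of multiplicity greater than $\alpha_j$. As $\K$ is
algebraically closed, there are $d_j$ choices of $(\alpha_j,\xi_j)$, hence
$d_1\cdots d_n$ pairs. For each of them $q_j(\xi_j+\partial_j)$ is a multiple
of $\partial_j^{\alpha_j+1}$, so $\y^\alpha\e_\xi\in S$ by \eqref{eq:leibniz}.
These $d_1\cdots d_n$ series are linearly independent, so they span $S$.
Therefore $\sigma$ is polynomial-exponential.
\end{proof}

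\begin{example}
Take $\sigma=y_1y_2+(y_1+y_2)^2e^{y_1}$. The operators $T_1=(\partial_1-1)^3$
and $T_2=\partial_1^3$ isolate the two frequencies, and $\rank H_\sigma=4+3=7$.
In the count we may take $q_1=t^2(t-1)^3$ and $q_2=t^3$. Then $S$ has dimension
$15$, with the basis $y_1^ay_2^b$ ($a<2$, $b<3$) and $y_1^ay_2^be^{y_1}$
($a,b<3$). The space in which we count is larger than $\D(\sigma)$, and its
dimension plays no part in the rank formula.
\end{example}

\begin{remark}
The proof also works over an algebraically closed field of positive
characteristic. Replace $\y^\alpha/\alpha!$ by a symbol $\y^{[\alpha]}$, with
the divided-power product
$\y^{[\alpha]}\y^{[\beta]}=\binom{\alpha+\beta}{\alpha}\y^{[\alpha+\beta]}$.
The weights are the finite linear combinations of these symbols, and
$\e_\xi=\sum_\alpha\xi^\alpha\y^{[\alpha]}$. The shifts of moments $\partial_j$
are still derivations and still lower the degree of weights. We still have
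$\partial_j\e_\xi=\xi_j\e_\xi$ and $\e_\xi\e_{-\xi}=1$. Lemma \ref{lem:one} and
Theorem \ref{thm:main} follow as above, with $\y^{[\alpha]}\e_\xi$ in place of
$\y^\alpha\e_\xi$.
\end{remark}

\subsection{Kernels and Artinian algebras}

The algebraic descriptions on which the proof in \cite{Mourrain} is built can
now be deduced from the theorem. Let $\mathfrak m_\xi\subset\K[\x]$ be the
ideal of the point $\xi$.

\begin{corollary}
Let $\sigma$ be given by \eqref{eq:dec} and put
$Q_i=\ker H_{\omega_i\e_{\xi_i}}$. Then $\ker H_\sigma=Q_1\cap\cdots\cap Q_s$,
and $Q_i$ is an $\mathfrak m_{\xi_i}$-primary ideal of codimension
$\mu(\omega_i)$.
\end{corollary}

\begin{proof}
The sum in \eqref{eq:rank} is direct, so $p(\partial)$ annihilates $\sigma$
exactly when it annihilates each term. By \eqref{eq:leibniz},
$\mathfrak m_{\xi_i}^N\subset Q_i\subset\mathfrak m_{\xi_i}$ for
$N>\deg\omega_i$, so the ideal $Q_i$ is $\mathfrak m_{\xi_i}$-primary. Its
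codimension is given by Lemma \ref{lem:one}(a).
\end{proof}

Identify $\sigma$ with the linear form $\x^\alpha\mapsto\sigma_\alpha$ on
$\K[\x]$. The moments of $p(\partial)\sigma$ are the values of this form on the
products $\x^\alpha p$. The dual of $\K[\x]/I$, for an ideal $I$, is therefore
\[
  I^\perp=\{\sigma\in\K[[\y]]:p(\partial)\sigma=0\text{ for all }p\in I\}.
\]

\begin{corollary}
Let $I$ be an ideal of finite codimension, and put
$D_\xi=\{\omega\in\K[\y]:\omega\,\e_\xi\in I^\perp\}$. Then
$I^\perp=\bigoplus_\xi D_\xi\,\e_\xi$, and $D_\xi\neq0$ if and only if $\xi$ is
a zero of $I$.
\end{corollary}

\begin{proof}
If $\sigma\in I^\perp$, then $\D(\sigma)\subset I^\perp$ is finite-dimensional.
By Theorem \ref{thm:main}, $\sigma$ has a decomposition \eqref{eq:dec} whose
terms lie in $\D(\sigma)$, hence in $I^\perp$. The sum is direct because the
$\y^\alpha\e_\xi$ are independent. If $\xi$ is a zero of $I$, then
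$1\in D_\xi$. Otherwise $D_\xi=0$ by Lemma \ref{lem:one}(c).
\end{proof}

\subsection{Comparison with the eigenspace argument}\label{sec:compare}

The folklore argument has three steps beyond Lemma \ref{lem:one}(a).
\begin{enumerate}
\item Commuting endomorphisms of a finite-dimensional space split it into
common generalized eigenspaces. This is proved for one endomorphism by
B\'ezout's identity or Fitting's lemma, and then by induction on the number of
endomorphisms.
\item The common generalized eigenspace of $\partial_1,\ldots,\partial_n$ in
$\K[[\y]]$ for the eigenvalue $\xi$ is $\K[\y]\e_\xi$. These spaces are in
direct sum, so the decomposition of $\sigma$ is unique.
\item The projections onto the eigenspaces in $\D(\sigma)$ commute with the
derivations. So each of these eigenspaces is generated by the corresponding
term of $\sigma$.
\end{enumerate}

This is brief when step 1 is quoted, but step 1 carries the existence of the
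decomposition, and it is in turn a quick consequence of Theorem
\ref{thm:main}. Indeed, let $M_1,\ldots,M_n$ be commuting matrices, let $v$ be
a vector, and put $F=\sum_\alpha M^\alpha v\,\y^\alpha/\alpha!$. Since
$\partial_jF=M_jF$, the coordinates of $F$ have finite rank. So
$F=\sum_\xi w_\xi\e_\xi$ with vector-valued polynomials $w_\xi$. Comparing
weights gives $(M_j-\xi_j)w_\xi=\partial_jw_\xi$, hence
$(M_j-\xi_j)^Nw_\xi=0$ for large $N$. Thus $v=\sum_\xi w_\xi(0)$ is a sum of
common generalized eigenvectors.

The proof of Section \ref{sec:main} has no counterpart of step 1 or step 3, and
it never determines a generalized eigenspace. It keeps only the argument for
the directness in step 2. With one added line, that argument gives the rank
formula, and the count gives the rest.

\begin{thebibliography}{99}

\bibitem{AC}
F.~Andersson and M.~Carlsson.
On general domain truncated correlation and convolution operators with finite rank.
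\emph{Integral Equations Operator Theory}, 82(3):339--370, 2015.

\bibitem{AK}
P.~M. Anselone and J.~Korevaar.
Translation invariant subspaces of finite dimension.
\emph{Proc. Amer. Math. Soc.}, 15:747--752, 1964.

\bibitem{dBR}
C.~de Boor and A.~Ron.
On polynomial ideals of finite codimension with applications to box spline theory.
\emph{J. Math. Anal. Appl.}, 158:168--193, 1991.

\bibitem{CHU}
A.~Chirvasitu, T.~Hudson and A.~Upadhyay.
Recursive sequences attached to modular representations of finite groups.
arXiv:2105.04732, 2021.

\bibitem{Groebner}
W.~Gr\"obner.
\"Uber das Macaulaysche inverse System und dessen Bedeutung f\"ur die Theorie
der linearen Differentialgleichungen mit konstanten Koeffizienten.
\emph{Abh. Math. Sem. Univ. Hamburg}, 12:127--132, 1937.

\bibitem{Gu}
C.~Gu.
Finite rank Hankel operators on the polydisk.
\emph{Linear Algebra Appl.}, 288:269--281, 1999.

\bibitem{Kronecker}
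L.~Kronecker.
Zur Theorie der Elimination einer Variabeln aus zwei algebraischen Gleichungen.
\emph{Monatsber. K\"onigl. Preuss. Akad. Wiss. Berlin}, 535--600, 1881.

\bibitem{LW}
C.~Levesque and M.~Waldschmidt.
Linear recurrence sequences and twisted binary forms.
arXiv:1802.05154, 2018.

\bibitem{Macaulay}
F.~S. Macaulay.
\emph{The Algebraic Theory of Modular Systems}.
Cambridge University Press, 1916.

\bibitem{Mourrain}
B.~Mourrain.
Polynomial-exponential decomposition from moments.
\emph{Found. Comput. Math.}, 18:1435--1492, 2018. arXiv:1609.05720.

\bibitem{Mulet}
P.~Mulet.
Characterization of finite dimensional subspaces of complex functions that are
invariant under linear differential operators.
arXiv:1607.05121, 2016.

\bibitem{Power}
S.~C. Power.
Finite rank multivariable Hankel forms.
\emph{Linear Algebra Appl.}, 48:237--244, 1982.

\bibitem{Sauer1}
T.~Sauer.
Reconstructing sparse exponential polynomials from samples: difference
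operators, Stirling numbers and Hermite interpolation.
arXiv:1610.02780, 2016.

\bibitem{Sauer2}
T.~Sauer.
Hankel and Toeplitz operators of finite rank and Prony's problem in several variables.
arXiv:1805.08494, 2018.

\bibitem{Stanley}
R.~P. Stanley.
\emph{Enumerative Combinatorics}, volume 1.
Cambridge University Press, 2nd edition, 2012.

\end{thebibliography}

\end{document}
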